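# Subdiffusion of an unconstrained tracer among soft interacting particles on a comb

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time motion of a tracer that is free to enter the teeth of a two-dimensional comb filled with soft Brownian particles. We treat both the particle system and its linearized Dean–Kawasaki description, without expanding in the coupling. At large scales the tracer moves as a free particle on a comb with two renormalized diffusion coefficients, $D_\parallel$ and $D_\perp$, which are given by variational formulas. In particular, $\langle X_t^2\rangle\simeq 2aD_\parallel\sqrt{t/(\pi D_\perp)}$, where $a$ is the width of the backbone. Interactions speed up the spreading when $a$ is below a unique threshold, and slow it down above it. We also compute the leading correction to the subdiffusion coefficient, with an explicit bound on the remainder in the linearized theory.

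## 1. Introduction

Crowding and branched geometries are two common causes of anomalous transport in soft and living matter [1,2]. The comb is a minimal model of the second. A particle advances only along a backbone, and spends most of its time in dead ends called teeth. Its mean squared displacement along the backbone then grows as $t^{1/2}$ [3–5]. The large-scale motion of a single particle is a Brownian motion whose clock is the time spent on the backbone [6,7].

Much less is known when the comb is crowded. For a hard-core lattice gas, Bénichou *et al.* [8] gave a mean-field description of a tracer that visits the teeth. They identified two competing effects: the other particles obstruct the backbone, but they also reduce the time lost in the teeth. For soft particles in continuous space, Venturelli *et al.* [9] applied the linearized Dean–Kawasaki theory [10,11] to a tracer confined to the backbone. They obtained its diffusion coefficient at second order in the coupling $h$, and left open the subdiffusion coefficient of a tracer that can leave the backbone.

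Here we solve that problem, and we remove both the expansion in $h$ and the linearization. The model is defined in Section 2. In Section 3 we give the limiting law of the tracer and all the moments of its displacement along the backbone. We also determine which of the two competing effects prevails. In Section 4 we compute the subdiffusion coefficient explicitly at leading order, and we bound the error of the formula of [9]. The proofs are in the appendices.

We use the variational theory of reversible tagged particles [12–14], primal and dual bounds from homogenization [15,16], convergence of Dirichlet forms [17], and forward–backward martingales [18]. Homogenization near an interface has been studied for periodic media in [19]. The specific difficulty of the comb is that the tracer has no normalizable stationary state. Moreover, its horizontal motion occurs on a set of times of zero measure.

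## 2. The model

### 2.1. Two descriptions of the bath

We work in two dimensions, with $k_B=1$ and $\beta=1/T$. The tracer has index $0$ and position $\mathbf r_0=(X_t,Y_t)$. The particles obey the Itô equations

$$\dot{\mathbf r}_i=-\hat\mu_i(\mathbf r_i)\sum_{j\ne i}\nabla U_{ij}(\mathbf r_i-\mathbf r_j)+\boldsymbol\eta_i,\qquad \hat\mu_i(x,y)=\mu_i\begin{pmatrix}a\,\delta(y)&0\\0&1\end{pmatrix},\tag{1}$$

with independent noises of covariance $2T\hat\mu_i$. The bath particles have $\mu_i=\mu$, and we set $D=\mu T$ and $D_0=\mu_0T$. The bath–bath potential $U$ and the tracer–bath potential $U_0\not\equiv0$ are isotropic Schwartz functions, such as Gaussians. The only change with respect to [9] is that the tracer now has the comb mobility too.

We denote by $\omega$ the state of the bath, by $P$ its equilibrium law without the tracer, and by $\mathbb E$ the average over $P$. We consider two cases.

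**Particle bath.** Here $\omega=\sum_j\delta_{\mathbf r_j}$ and $U\ge0$. The law $P$ is a homogeneous pure phase, that is, a translation-invariant extremal Gibbs state, with activity $z$. Such a state has a trivial tail $\sigma$-field and is therefore mixing. It is stochastically dominated by the Poisson process of intensity $z$ [20]. It also satisfies the Georgii–Nguyen–Zessin identity [21]

$$\mathbb E\sum_jG(\mathbf r_j,\omega-\delta_{\mathbf r_j})=z\int d\mathbf r\;\mathbb E\big[e^{-\beta W(\mathbf r,\omega)}G(\mathbf r,\omega)\big],\qquad W(\mathbf r,\omega)=\sum_jU(\mathbf r-\mathbf r_j).\tag{2}$$

A tracer at the origin has energy $V=\int U_0\,\omega$.

**Linearized bath.** Here $\omega=\phi$ is the density fluctuation of [9,11]. With $h=\rho_0^{-1/2}$, $u=\rho_0U$ and $v=\rho_0U_0$, where $\rho_0$ is the mean density, it obeys

$$\partial_t\phi=\nabla\cdot\big\{\hat\mu\nabla[T\phi+u*\phi+h\,v(\cdot-\mathbf r_0)]+\boldsymbol\xi\big\}.\tag{3}$$

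The noise $\boldsymbol\xi$ is white, with covariance $2T\hat\mu$. The law $P$ is Gaussian with spectrum $C_{\mathbf q}=T/(T+u_{\mathbf q})$, where we assume $\inf(T+u_{\mathbf q})>0$. It is again mixing. A tracer at the origin has energy $V=h\int v\phi$, and $h$ need not be small.

In both cases the weight

$$w=e^{-\beta V}/\,\mathbb E e^{-\beta V}\tag{4}$$

and its inverse have finite moments of all orders. The tracer starts at the origin, with the bath in equilibrium around it, that is, with law $wP$. We write $\langle\cdot\rangle$ for the corresponding average over trajectories.

### 2.2. Dynamics in the frame of the tracer

Let $\tau_x\omega$ and $\theta_y\omega$ be the bath as seen from $(x,0)$ and from $(0,y)$. We call $\nabla_x$ and $\nabla_y$ the generators of these shifts, and set $w_y=w\circ\theta_y$. From now on $\omega_t$ is the bath as seen from $(X_t,0)$. The pair $(Y_t,\omega_t)$ is reversible with respect to the infinite measure $m=w_y\,dy\,P(d\omega)$.

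A *test function* $\psi(y,\omega)$ is a smooth function of $y$ and of finitely many linear statistics $\int f_i(y;\mathbf r)\,\omega(d\mathbf r)$. It is compactly supported in $y$ and polynomially bounded together with its derivatives. The kernels $f_i$ are smooth in $y$ and Schwartz in $\mathbf r=(r_1,r_2)$. Test functions $\chi(\omega)$ are defined in the same way, without the variable $y$.

With $\mathcal D\psi=\delta\psi/\delta\omega(\mathbf r)$, we define the gradient at wave number $k$ by

$$\nabla_k\psi=\Big(\partial_y\psi,\ \ \partial_{r_2}\mathcal D\psi,\ \ (ik+\nabla_x)\psi\big|_{y=0},\ \ \partial_{r_1}\mathcal D\psi\big|_{r_2=0}\Big).\tag{5}$$

The first two components describe the tracer and the bath moving in the teeth. The last two describe them moving on the backbone. A four-component field $\Xi$ has the norm $\|\Xi\|^2=\mathcal T(\Xi)+a\mathcal B(\Xi)$, where

$$\begin{aligned}\mathcal T(\Xi)&=\int dy\;\mathbb E\Big\{w_y\Big[D_0|\Xi^1|^2+D\int n(d\mathbf r)\,|\Xi^2|^2\Big]\Big\},\\ \mathcal B(\Xi)&=D_0\,\mathbb E\big[w|\Xi^3|^2\big]+D\int dy\;\mathbb E\Big[w_y\int n(d\mathbf r)\,\delta(r_2)\,|\Xi^4|^2\Big].\end{aligned}\tag{6}$$

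Here $n=\omega$ for the particle bath, and $n(d\mathbf r)=d\mathbf r$ for the linearized one.

The energy $\mathcal E_k(\psi)=\|\nabla_k\psi\|^2$ is the Dirichlet form of (1) or (3), Fourier transformed in $X$. As is customary for infinite systems [13,14], we define the dynamics as the reversible diffusion associated with the closure of this form [22] (see Appendix A.1). If $H_k$ is the corresponding nonnegative operator on $L^2(m)$, then

$$\big(e^{-tH_k}\psi\big)(y,\omega)=\big\langle e^{ikX_t}\psi(Y_t,\omega_t)\big\rangle_{X_0=0,\;Y_0=y,\;\omega_0=\omega}.\tag{7}$$

## 3. Long-time dynamics of the tracer

Everything in this section holds for both baths, at any strength of the interactions.

### 3.1. Effective coefficients

The first coefficient describes the motion along the teeth, far from the backbone:

$$D_\perp=\inf_\chi\;\mathbb E\Big\{w\Big[D_0(1+\nabla_y\chi)^2+D\int n(d\mathbf r)\,(\partial_{r_2}\mathcal D\chi)^2\Big]\Big\}\equiv\inf_\chi\|e_\perp+\nabla^\perp\chi\|_\perp^2 .\tag{8}$$

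Here $e_\perp=(1,0)$ and $\nabla^\perp\chi=(\nabla_y\chi,\partial_{r_2}\mathcal D\chi)$. This coefficient does not depend on $a$.

The second describes the motion along the backbone. With $e_\parallel=(0,0,1,0)$,

$$D_\parallel=\frac1a\inf_\psi\|e_\parallel+\nabla_0\psi\|^2=\inf_\psi\Big[\mathcal B(e_\parallel+\nabla_0\psi)+\frac1a\mathcal T(\nabla_0\psi)\Big].\tag{9}$$

The trial function in (9) extends into the teeth. It accounts for the relaxation of the bath during the excursions of the tracer, so $D_\parallel$ is not the coefficient of the confined tracer of [9].

Both coefficients satisfy

$$0<D_{\rm f}\equiv\frac{D_0}{\mathbb Ee^{\beta V}\;\mathbb Ee^{-\beta V}}\;\le\;D_\perp,\,D_\parallel\;<\;D_0 ,\tag{10}$$

where $D_{\rm f}$ is the Lifson–Jackson value for a frozen potential [23]. Indeed, $\mathbb E[1+\nabla_y\chi]=1$, so the Cauchy–Schwarz inequality gives $\mathbb E[w(1+\nabla_y\chi)^2]\ge1/\mathbb E[w^{-1}]$. For the strict upper bound, take $\chi=-\alpha\nabla_yV$ with $\alpha>0$ small. The term linear in $\alpha$ in (8) is $-2\alpha\beta D_0\mathbb E[w(\nabla_yV)^2]<0$. The same two arguments, with $\nabla_x$, apply to (9). That an equilibrium field slows down a tracer in homogeneous space is known [24].

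### 3.2. Scaling limit and subdiffusion coefficient

Our main result, proved in Appendix A, is the following. As $\varepsilon\to0$, the finite-dimensional distributions of $(\varepsilon^{1/2}X_{t/\varepsilon^2},\,\varepsilon Y_{t/\varepsilon^2})$ converge to those of a single free particle on a comb, started at the origin and governed by

$$\partial_tp=\big[aD_\parallel\,\delta(y)\,\partial_x^2+D_\perp\partial_y^2\big]p .\tag{11}$$

Furthermore, all the moments of $X_t/t^{1/4}$ converge.

Under (11), the Fourier–Laplace transform of the law of $X$ is $1/(s+K\kappa^2\sqrt s)$, with the subdiffusion coefficient

$$K=\frac{aD_\parallel}{2\sqrt{D_\perp}} .\tag{12}$$

Consequently,

$$\big\langle e^{i\kappa X_t/t^{1/4}}\big\rangle\to e^{K^2\kappa^4}\operatorname{erfc}(K\kappa^2),\qquad \langle X_t^{2n}\rangle\simeq\frac{(2n)!}{\Gamma(1+n/2)}\,K^nt^{n/2},\tag{13}$$

and in particular

$$\boxed{\;\langle X_t^2\rangle\simeq 2aD_\parallel\sqrt{\frac{t}{\pi D_\perp}}\;}\tag{14}$$

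Soft interactions thus change neither the exponent nor the shape of the distribution. For instance, the kurtosis always tends to $3\pi/2$. This contrasts with the hard-core lattice gas, where the teeth are single files and the exponent is predicted to change [8].

### 3.3. Enhancement and slowing down

Without interactions, $K$ equals $K_0=a\sqrt{D_0}/2$. Hence

$$\frac K{K_0}=\frac{D_\parallel}{D_0}\sqrt{\frac{D_0}{D_\perp}} .\tag{15}$$

The two factors quantify the competition described in [8]. The first is smaller than one because the backbone is obstructed. The second is larger than one because a tracer that is slow in the teeth stays closer to the backbone.

We prove in Appendix B that

$$\lim_{a\to0}D_\parallel=D_0,\qquad\lim_{a\to\infty}D_\parallel=D_{\rm f}.\tag{16}$$

By (9), $D_\parallel$ is an infimum of nondecreasing affine functions of $1/a$. It is therefore concave, continuous and nondecreasing in $1/a$. Since it never reaches its supremum $D_0$, it is strictly increasing in $1/a$. Using (10), we conclude that $K/K_0$ decreases strictly with $a$, between the limits

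$$\frac K{K_0}\xrightarrow[a\to0]{}\sqrt{\frac{D_0}{D_\perp}}>1,\qquad\frac K{K_0}\xrightarrow[a\to\infty]{}\frac{D_{\rm f}}{\sqrt{D_0D_\perp}}<1.\tag{17}$$

There is thus a unique width $a_c\in(0,\infty)$, fixed by $D_\parallel(a_c)^2=D_0D_\perp$. *Interactions enhance the subdiffusion for $a<a_c$ and reduce it for $a>a_c$.* This holds at any coupling, whether the tracer is attracted or repelled by the bath.

## 4. Explicit form of the subdiffusion coefficient

### 4.1. Linearized Dean–Kawasaki theory

With $\mathbf q=(k,q)$, we introduce

$$I_j(k,s)=\int\frac{dq}{2\pi}\,\frac{v_{\mathbf q}^{\,j}\,(T+u_{\mathbf q})^{1-j}}{s+\mu q^2(T+u_{\mathbf q})},\qquad\Phi(k,s)=I_2-\frac{a\mu k^2I_1^2}{1+a\mu k^2I_0}.\tag{18}$$

Up to a factor $T$, $\Phi$ is the equilibrium correlator of [9] contracted with $v$. We also define

$$S=\int\frac{d\mathbf q}{(2\pi)^2}\frac{v_{\mathbf q}^2}{T(T+u_{\mathbf q})},\qquad\Lambda_\perp=\int\frac{d\mathbf q}{(2\pi)^2}\frac{\mu_0\,v_{\mathbf q}^2}{(T+u_{\mathbf q})\,[\mu_0T+\mu(T+u_{\mathbf q})]},\tag{19}$$

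$$\Lambda_\parallel=a\mu_0\int\frac{dk\,dp}{(2\pi)^2}\;\frac{4p^2k^2}{4p^2+a^2k^4}\;\Phi(k,D_0p^2).\tag{20}$$

We show in Appendix C that $0\le\Lambda_\nu\le S$ for $\nu\in\{\perp,\parallel\}$, and that for **every** $h$

$$e^{-h^2S}\big[1+h^2(S-\Lambda_\nu)\big]\;\le\;\frac{D_\nu}{D_0}\;\le\;\frac1{1+h^2\Lambda_\nu}.\tag{21}$$

The two sides agree at order $h^2$. Since $\ln(1+x)\ge x-x^2/2$ for $x\ge0$, they give $|\ln(D_\nu/D_0)+h^2\Lambda_\nu|\le h^4S^2/2$. Therefore

$$\Big|\ln\frac K{K_0}-h^2\Big(\frac{\Lambda_\perp}2-\Lambda_\parallel\Big)\Big|\le\frac34\,h^4S^2 .\tag{22}$$

This is the correction to the subdiffusion coefficient asked for in [9]. The error bound is uniform in $a$, $\mu$ and $\mu_0$.

The same proof applies to the confined tracer of [9]. Its diffusion coefficient $D_{\rm eff}$ is given by the standard variational formula [12,13], which is (9) without the variable $y$ and with tracer mobility $\mu_0$ along $x$. Then $D_{\rm eff}$ obeys (21) with

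$$\Lambda_{\rm c}=\mu_0\int\frac{dk}{2\pi}\,k^2\,\Phi(k,D_0k^2).\tag{23}$$

At $a=1$, the expansion $D_{\rm eff}/D_0=1-h^2\Lambda_{\rm c}+O(h^4)$ is the formula of [9]. Equation (21) turns it into two-sided bounds valid at all couplings.

### 4.2. Weakly interacting particles

For the particle bath, replace $U$ and $U_0$ by $\lambda U$ and $\lambda U_0$, and let $\lambda\to0^+$ at any fixed activity $z$. We show in Appendix C.3 that

$$D_\nu/D_0=1-\lambda^2\Lambda_\nu^{(0)}+o(\lambda^2),\tag{24}$$

where $\Lambda_\nu^{(0)}$ is (19) or (20) evaluated at $u=0$ and $v=\sqrt z\,U_0$. The linearized theory is therefore exact at this order, with no need for a high density.

For a tracer identical to the bath particles, this gives

$$\frac K{K_0}=1+\lambda^2z\beta^2\Big[\frac14\int d\mathbf r\,U^2-\mathcal I(a)\Big]+o(\lambda^2),\tag{25}$$

$$\mathcal I(a)=\int\frac{dk\,dp}{(2\pi)^2}\frac{4ap^2k^2}{4p^2+a^2k^4}\left[\int\frac{dq}{2\pi}\frac{U_{\mathbf q}^2}{p^2+q^2}-\frac{2a|p|k^2}{2|p|+ak^2}\Big(\int\frac{dq}{2\pi}\frac{U_{\mathbf q}}{p^2+q^2}\Big)^2\right].$$

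The function $\mathcal I$ tends to $0$ as $a\to0$ and to $\int U^2$ as $a\to\infty$. The bracket in (25) thus goes from $+\frac14\int U^2$ to $-\frac34\int U^2$, in agreement with Section 3.3.

### 4.3. Validity of the results

The results concern the infinite-volume dynamics defined in Section 2.2, and we do not study its approximation by finite systems. The particle bath must be in a homogeneous pure phase with $U\ge0$. Hard cores are excluded, since $1/w$ must have finite moments. Equations (13) and (14) are asymptotic, and we give no rate of convergence. No simulations were performed.

## 5. Conclusions

We have obtained the long-time law of an unconstrained tracer among soft particles on a comb, at arbitrary coupling and without linearizing the bath dynamics. The interactions enter only through the coefficients (8) and (9), which combine into the subdiffusion coefficient (12). Their net effect changes sign at a unique backbone width. The leading correction is given by (22) for the linearized theory and by (24) for particles.

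Natural extensions include the tracer–bath correlation profiles of the unconstrained problem, and the effect of a driving force. In three dimensions one would need a backbone of finite thickness, since a planar Brownian motion does not hit points.

## Appendix A. Details on the scaling limit

Scalar products $(\cdot,\cdot)$ are antilinear in their first argument, and $C$ denotes constants independent of $\varepsilon$ and $t$.

### A.1. Preliminaries

The form $\mathcal E_k$ is closable. Suppose that $\psi_n\to0$ in $L^2(m)$ and that $\nabla_k\psi_n$ converges. Integration by parts in $y$, together with (2) or Gaussian integration by parts, shows that the first two components tend to zero. These components control the restrictions to $y=0$ and to $r_2=0$ through the fundamental theorem of calculus, so the restrictions tend weakly to zero. An integration by parts along the backbone then shows that the last two components also tend to zero.

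The process is conservative, because the cutoffs $\zeta(x/R)\zeta(y/R^2)$ have energy $O(1/R)$. Here and below $\zeta$ is a smooth bump function equal to $1$ near the origin.

The Cauchy–Schwarz inequality and $\mathbb E[w^{-1}]<\infty$ give

$$\mathbb E|\psi(y)-\psi(y')|\le C\sqrt{|y-y'|\,\mathcal E_k(\psi)},\tag{A.1}$$

and, if $|\psi|\le M$,

$$\mathbb E|\psi(0,\tau_x\omega)-\psi(0,\omega)|\le C|x|\Big(\sqrt{\mathcal E_k(\psi)}+|k|M\Big).\tag{A.2}$$

A smooth radial truncation of the complex values of $\psi$ does not increase $\mathcal E_k$. Hence any bounded $\psi$ in the domain of the form is an $L^2$ limit of uniformly bounded test functions whose gradients converge weakly. By (A.1), their values at $y=0$ converge in $L^1(P)$. It therefore suffices to check (A.2), and the identities of Appendix A.3, on test functions.

### A.2. Averaging

Set $k=\varepsilon^{1/2}\kappa$. We call a family $\psi_\varepsilon$ *admissible* if

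$$|\psi_\varepsilon|\le C,\qquad\varepsilon\|\psi_\varepsilon\|^2_{L^2(m)}+\varepsilon^{-1}\mathcal E_k(\psi_\varepsilon)\le C .$$

By the Cauchy–Schwarz inequality, the functions $\xi\mapsto\mathbb E\psi_\varepsilon(\xi/\varepsilon)$ are then bounded in $H^1(\mathbb R)$. Along a subsequence they converge locally uniformly to some $f\in H^1(\mathbb R)$. We claim that, for all $G\in L^1(P)$ and $\eta\in C_c^\infty(\mathbb R)$,

$$\varepsilon\int dy\;\eta(\varepsilon y)\,\mathbb E\big[(G\circ\theta_y)\,\psi_\varepsilon(y)\big]\to\mathbb E[G]\int\eta f,\qquad\mathbb E[G\,\psi_\varepsilon(0)]\to\mathbb E[G]\,f(0).\tag{A.3}$$

Since $\psi_\varepsilon$ is bounded, we may assume that $G$ is bounded. In the first expression, shift $y$ by $y'\in[0,L]$ and use (A.1). This replaces $G$ by $G\circ\theta_{y'}$, with an error that vanishes as $\varepsilon\to0$ at fixed $L$. We may thus replace $G$ by $L^{-1}\int_0^LG\circ\theta_{y'}\,dy'$. By the ergodic theorem, this average tends to $\mathbb E[G]$ in $L^1(P)$ as $L\to\infty$. The first limit follows. The second is proved in the same way, using horizontal shifts and (A.2).

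### A.3. Lower bound on the energy

Let $J_\perp$ and $J_\parallel$ be the projections of $e_\perp$ and $e_\parallel$ on the orthogonal complements of the gradients in (8) and (9). Then

$$\|J_\perp\|_\perp^2=D_0\,\mathbb E[wJ_\perp^1]=D_\perp,\qquad\|J_\parallel\|^2=aD_0\,\mathbb E[wJ_\parallel^3]=aD_\parallel .\tag{A.4}$$

Since $\nabla_k\psi=\nabla_0\psi+ik\,\psi(0)\,e_\parallel$, we have

$$(J_\parallel,\nabla_k\psi)=ik\,aD_0\,\mathbb E[wJ_\parallel^3\,\psi(0)].\tag{A.5}$$

Next, set $\tilde\psi(y,\omega)=\psi(y,\theta_{-y}\omega)$. The first two components of $\nabla_k\psi$ are $(\nabla^\perp\tilde\psi+e_\perp\partial_y\tilde\psi)\circ\theta_y$. At each $y$, the field $J_\perp$ is orthogonal to $\nabla^\perp\tilde\psi(y)$. Integrating the remaining term by parts gives

$$\big(\eta(\varepsilon y)\,J_\perp\circ\theta_y,\;\nabla_k\psi\big)=-\varepsilon D_0\int dy\;\overline{\eta'(\varepsilon y)}\;\mathbb E\big[\big((wJ_\perp^1)\circ\theta_y\big)\,\psi(y)\big],\tag{A.6}$$

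where $J_\perp$ is completed by two zero components.

We now use $\mathcal E_k(\psi_\varepsilon)\ge2\operatorname{Re}(\Xi_\varepsilon,\nabla_k\psi_\varepsilon)-\|\Xi_\varepsilon\|^2$ with

$$\Xi_\varepsilon=\varepsilon\,\eta(\varepsilon y)\,J_\perp\circ\theta_y+ikc\,J_\parallel,\qquad c\in\mathbb C .$$

The field $\varepsilon^{1/2}\eta(\varepsilon y)J_\perp\circ\theta_y$ is bounded in norm, and its norm on any bounded interval of $y$ tends to zero. It therefore tends weakly to zero, and the cross term in $\|\Xi_\varepsilon\|^2$ is $o(\varepsilon)$. Equations (A.3)–(A.6) then give

$$\liminf\,\varepsilon^{-1}\mathcal E_k(\psi_\varepsilon)\ge D_\perp\int\big(2\operatorname{Re}\bar\eta f'-|\eta|^2\big)+aD_\parallel\kappa^2\big(2\operatorname{Re}\bar cf(0)-|c|^2\big).$$

Optimizing over $\eta$ and $c$,

$$\liminf\,\varepsilon^{-1}\mathcal E_k(\psi_\varepsilon)\ge\mathcal E_*(f)\equiv D_\perp\int|f'|^2+aD_\parallel\kappa^2|f(0)|^2 .\tag{A.7}$$

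In the same way, (A.3) with $G=w$ gives $\liminf\varepsilon\|\psi_\varepsilon\|^2_{L^2(m)}\ge\int|f|^2$.

### A.4. Upper bound on the energy

Take $f\in C_c^\infty(\mathbb R)$ and real test functions $\chi$ and $\psi$, and set

$$\psi_\varepsilon=f(\varepsilon y)+\varepsilon f'(\varepsilon y)\,\chi\circ\theta_y+ikf(0)\,\psi .$$

Then

$$\nabla_k\psi_\varepsilon=\varepsilon f'(\varepsilon y)\,(e_\perp+\nabla^\perp\chi)\circ\theta_y+ikf(0)\,(e_\parallel+\nabla_0\psi)+\mathcal R .$$

The remainder $\mathcal R$ has three parts:

1. the term $\varepsilon^2f''(\varepsilon y)\,\chi\circ\theta_y$ in the first component, of squared norm $O(\varepsilon^3)$;
2. the term $-k^2f(0)\psi(0)$ in the third component, of squared norm $O(\varepsilon^2)$;
3. the two backbone components generated by $\varepsilon f'(\varepsilon y)\,\chi\circ\theta_y$, also of squared norm $O(\varepsilon^2)$, because the delta functions in (6) absorb the integral over $y$.

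The scalar product of the two main terms is $O(\varepsilon^{3/2})$, since $\psi$ has compact support in $y$. Hence

$$\varepsilon^{-1}\mathcal E_k(\psi_\varepsilon)\to\|e_\perp+\nabla^\perp\chi\|_\perp^2\int|f'|^2+\kappa^2|f(0)|^2\,\|e_\parallel+\nabla_0\psi\|^2 .\tag{A.8}$$

By (8) and (9), the right-hand side can be made arbitrarily close to $\mathcal E_*(f)$. Moreover, $\varepsilon\|\psi_\varepsilon-f(\varepsilon\,\cdot)\|^2_{L^2(m)}\to0$.

### A.5. Convergence of the distributions

The map $(\iota g)(y,\omega)=g(\varepsilon y)$ is an isometry from $L^2(\mathbb R)$ into $L^2(\varepsilon m)$. On the latter space, $A_\varepsilon=\varepsilon^{-2}H_k$ has the quadratic form $\varepsilon^{-1}\mathcal E_k$. Let $A=-D_\perp\partial_\xi^2+aD_\parallel\kappa^2\delta(\xi)$ be the operator with form $\mathcal E_*$. It is minus the Fourier transform in $x$ of the generator in (11).

For $s>0$ and $g\in C_c^\infty(\mathbb R)$, with scalar products in $L^2(\varepsilon m)$,

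$$\big(\iota g,(s+A_\varepsilon)^{-1}\iota g\big)=\max_\psi\big[2\operatorname{Re}(\iota g,\psi)-s(\psi,\psi)-\varepsilon^{-1}\mathcal E_k(\psi)\big].\tag{A.9}$$

By (7), the maximizer is bounded by $\|g\|_\infty/s$. It is admissible, because the maximum is nonnegative. Appendix A.3 then bounds the upper limit of (A.9) by $(g,(s+A)^{-1}g)$. Appendix A.4 gives the matching bound on the lower limit.

Since this holds for all $s>0$, the spectral measures converge weakly. By density and polarization, $(\iota g_1,e^{-tA_\varepsilon}\iota g_2)\to(g_1,e^{-tA}g_2)$ for all $g_1,g_2\in L^2(\mathbb R)$. Expanding the square then gives

$$\|e^{-tA_\varepsilon}\iota g-\iota\,e^{-tA}g\|_{L^2(\varepsilon m)}\to0 .\tag{A.10}$$

Now take $t_j>0$, wave numbers $\kappa_j$, and $g_j\in C_c^\infty(\mathbb R)$. Set

$$\Psi_\varepsilon=e^{-t_1A_\varepsilon(\kappa_1)}(\iota g_1)\cdots e^{-t_nA_\varepsilon(\kappa_n)}(\iota g_n),$$

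and define $\Psi$ in the same way with $A$. Iterating (A.10) shows that $\Psi_\varepsilon-\iota\Psi\to0$ in $L^2(\varepsilon m)$. The family $\Psi_\varepsilon$ is bounded by (7). Its rescaled energy is at most $C/t_1$ by the spectral theorem, so it is admissible.

The first limit in (A.3), with $G=w$, identifies $f=\Psi$. The second then gives $\mathbb E[w\Psi_\varepsilon(0)]\to\Psi(0)$. By (7), the left-hand side is the joint average of the functions $g_j(\varepsilon Y)$ and of the Fourier factors of the successive increments of $\varepsilon^{1/2}X$. The right-hand side is the same average for (11). This proves the convergence of the finite-dimensional distributions.

### A.6. Convergence of the moments

It suffices to show that $\langle|X_t|^p\rangle\le Ct^{p/4}$ for every $p\ge2$. Let $\ell_t=\int_0^t\delta(Y_s)\,ds$. Write $\langle\cdot\rangle_m$ for the integral over trajectories started from the infinite measure $m$. This integral is invariant under time shifts and under time reversal.

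We first bound $\ell_t$. Set $Q=w/w_y$ and $F=c(y)\,Q$. The tracer obeys

$$dY=\sqrt{2D_0}\,dB+D_0\,\partial_y\ln w_y\,dt .$$

The Itô integrals $\int F\,dY$ along the forward and the reversed trajectories add up to minus the covariation of $F$ and $Y$. The noise $B$ is independent of all the other noises, so this covariation equals $2D_0\int\partial_yF\,ds$. Separating the drifts from the martingale parts $M$ and $M^*$ gives

$$2D_0\int_0^tc'(Y_s)\,Q_s\,ds=-M_t-M_t^* .$$

Each martingale has quadratic variation $2D_0\int F^2ds$. Letting smooth functions $c$ approach $\frac12\operatorname{sgn}(y)(1-|y|/R)_+$, we obtain

$$\ell_t=\frac1{2R}\int_0^t\mathbf 1_{|Y_s|<R}\,Q_s\,ds-\frac{M_t+M_t^*}{2D_0}.\tag{A.11}$$

Hölder's inequality gives $\int_{|y|<R}Q^p\,dm\le CR$. Jensen's inequality, stationarity and the Burkholder–Davis–Gundy inequality then yield $\langle\ell_t^p\rangle_m\le C(t^pR^{1-p}+t^{p/2}R)$. With $R=\sqrt t$,

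$$\langle\ell_t^p\rangle_m\le Ct^{(p+1)/2}.\tag{A.12}$$

By the Lyons–Zheng decomposition [18,22], the increments of $X$ are half the difference of the increments of a forward and a backward martingale. Each has quadratic variation $2aD_0\ell$. Therefore

$$\Big\langle\sup_{s\le2t}|X_s|^{2p}\Big\rangle_m\le C\langle\ell_{2t}^p\rangle_m\le Ct^{(p+1)/2}.\tag{A.13}$$

Finally, weighting the stationary trajectories by $d\ell_s$ produces the initial state of Section 2.1. This is the Revuz formula [22]. Together with the Markov property, it gives

$$t\,\langle|X_t|^p\rangle=\Big\langle\int_0^td\ell_s\,|X_{s+t}-X_s|^p\Big\rangle_m\le2^p\,\langle\ell_t^2\rangle_m^{1/2}\,\Big\langle\sup_{s\le2t}|X_s|^{2p}\Big\rangle_m^{1/2}\le Ct^{1+p/4}.$$

This is the required bound.

## Appendix B. Details on the dependence on the backbone width

### B.1. Wide backbone

Given a test function $\chi$, multiply each of its kernels by $1-\zeta(r_2/\gamma)$, and call the result $\chi_\gamma$. The gradient of $\psi=\zeta(y)\chi_\gamma$ has no fourth component. Moreover, $\nabla_x\chi_\gamma\to\nabla_x\chi$ in $L^2(wP)$ as $\gamma\to0$. Taking $a\to\infty$ and then $\gamma\to0$ in (9),

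$$\limsup_{a\to\infty}D_\parallel\le D_0\inf_\chi\mathbb E[w(1+\nabla_x\chi)^2].$$

Let $J$ be the minimizing element in the closure of the functions $1+\nabla_x\chi$. Then $\mathbb E[wJ\,\nabla_x\chi]=0$ for all $\chi$. Hence $wJ$ is invariant under horizontal shifts, and is constant by ergodicity. Since $\mathbb EJ=1$, this constant is $1/\mathbb E[w^{-1}]$, which is also the value of the infimum. With (10), this proves the second limit in (16).

### B.2. Narrow backbone

Fix $p\in(1,2)$. We first show that the motion in the teeth is enough to equilibrate the bath.

**Lemma.** *Let $F_n(\omega)$ be test functions, or integrals of test functions over a parameter, that converge weakly in $L^p(P)$ to $F$. Suppose that $\big(\int n\,|\partial_{r_2}\mathcal DF_n|^2\big)^{1/2}\to0$ in $L^p(P)$. Then $F$ is constant.*

*Proof for the linearized bath.* Let $g$ be a Schwartz function. The derivative of $F_n$ along the shift $\phi\mapsto\phi+\alpha\,\partial_{r_2}g$ is $-\int g\,\partial_{r_2}\mathcal DF_n$, which tends to zero in $L^p$. The Cameron–Martin densities have all their moments, so $F$ is invariant under these shifts. The shifts are dense in the Cameron–Martin space, which is $L^2(\mathbb R^2)$. The Gaussian zero–one law [25] then shows that $F$ is constant.

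*Proof for the particle bath.* Let $\Omega$ be a box. Equation (2), Hölder's inequality and Poisson domination give

$$\int_\Omega d\mathbf r\;\mathbb E|G(\omega+\delta_{\mathbf r})|\le C\|G\|_{L^p(P)},\tag{B.1}$$

with $C$ unchanged under translations of $\Omega$. In the same way, $\int_\Omega d\mathbf r\,\mathbb E|\partial_{r_2}F_n(\omega+\delta_{\mathbf r})|\to0$. Hence $F(\omega+\delta_{\mathbf r})$ does not depend on $r_2$. It follows that

$$\int_\Omega d\mathbf r\;\mathbb E|F(\omega+\delta_{\mathbf r})-F(\omega)|$$

is unchanged when $\Omega$ is moved vertically.

By (B.1), we can replace $F$ in this integral by a bounded local function, with an arbitrarily small error that is uniform in the position of $\Omega$. For a local function, the integral vanishes once $\Omega$ is far away. It therefore vanishes for $F$. By (2), $F$ is then unchanged by the removal of finitely many particles. It is thus tail measurable, hence constant. ∎

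Now choose $\psi_a$ that attains the infimum in (9) up to an error $a$. Then $\mathcal T(\nabla_0\psi_a)=O(a)$, and $\nabla_x\psi_a(0)$ is bounded in $L^2(wP)$. Along a subsequence $a\to0$, it converges weakly to some $G$, both in $L^2(wP)$ and in $L^p(P)$.

For fixed $x$, set

$$F_a=\int_0^1dy\,\big[\psi_a(y,\tau_x\omega)-\psi_a(y,\omega)\big].$$

Apply Hölder's inequality to the two terms of $\mathcal T$. The first gives $\|\psi_a(y)-\psi_a(0)\|_{L^p}=O(a^{1/2})$ for $0\le y\le1$. Hence $F_a$ converges weakly to $F=\int_0^xG\circ\tau_{x'}\,dx'$. The second shows that $F_a$ satisfies the hypothesis of the lemma.

Thus $F$ is constant, and it is zero because $\mathbb EF_a=0$. Since $x$ is arbitrary, $G=0$. By weak lower semicontinuity, $\liminf D_\parallel\ge D_0\,\mathbb E[w(1+G)^2]=D_0$. With (10), this proves the first limit in (16).

## Appendix C. Details on the explicit coefficients

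We treat (8) and (9) together. We write $e$ and $\nabla$ for the unit field and the gradient, and set $N=D_0$ for (8) and $N=aD_0$ for (9). The subscript $0$ means that the weights $w_y$ are replaced by $1$. The subscript $*$ means that they are replaced by $1/w_y$.

Suppose that a field $j$ satisfies $(j,\nabla\psi)_0=0$ for all test functions, and $(j,e)_0=N$. The Cauchy–Schwarz inequality then gives the Thomson bound

$$\inf_\psi\|e+\nabla\psi\|^2\ge N^2/\|j\|_*^2 .\tag{C.1}$$

Note that $(e,\nabla\psi)_0=0$ by translation invariance.

### C.1. Proof of the bounds for the linearized bath

Let $\mathcal L$ be the space of fields whose tracer components are linear in $\phi$, and whose bath components do not depend on $\phi$. We equip it with $\|\cdot\|_0$. Let $\Pi$ be the orthogonal projection on the closure of the gradients of linear test functions.

The field $b=\beta V e$ belongs to $\mathcal L$, and $\|b\|_0^2=Nh^2S$. We define $\Lambda$ by

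$$Nh^2\Lambda=\|\Pi b\|_0^2=\sup_{\psi\ \rm linear}\big[2(b,\nabla\psi)_0-\|\nabla\psi\|_0^2\big],\tag{C.2}$$

so that $0\le\Lambda\le S$. We check in Appendix C.2 that this agrees with (19) and (20).

Under $w_yP$, a linear functional $L$ keeps its variance and acquires the mean $-\operatorname{Cov}(L,\beta V\circ\theta_y)$. Similarly, $P/w_y$ is $e^{h^2S}$ times the Gaussian law with the opposite shift.

In problem (9), only trial functions that are odd in $r_1$ contribute to (C.2). The first components of $\Pi b$ and of $(1-\Pi)b$ are therefore odd, and uncorrelated with $V\circ\theta_y$. In both problems, only the component along $e$ is shifted.

*Upper bound.* The field $\alpha\Pi b$ is a limit of gradients, and

$$\|e+\alpha\Pi b\|^2=N\big[(1-\alpha h^2\Lambda)^2+\alpha^2h^2\Lambda\big].$$

The minimum over $\alpha$ is $N/(1+h^2\Lambda)$.

*Lower bound.* Let $\Xi\in\mathcal L$ and let $\psi$ be any test function. Gaussian integration by parts gives $(\Xi,\nabla\psi)_0=(\Xi,\nabla\psi_1)_0$, where $\psi_1=\int\mathbb E[\mathcal D\psi]\,\phi$ is linear. Hence $(1-\Pi)b$ is orthogonal to *all* gradients, and $j=e-\alpha(1-\Pi)b$ can be used in (C.1). With $\Delta=h^2(S-\Lambda)$,

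$$\|j\|_*^2=Ne^{h^2S}\big[(1-\alpha\Delta)^2+\alpha^2\Delta\big].$$

The minimum over $\alpha$ is $Ne^{h^2S}/(1+\Delta)$. This proves (21).

### C.2. Evaluation of the coefficients

For $\chi=\int f\phi$ in problem (8),

$$\|\nabla^\perp\chi\|_0^2=\int\frac{d\mathbf q}{(2\pi)^2}\,q^2\,(D_0C_{\mathbf q}+D)\,|f_{\mathbf q}|^2 .$$

Maximizing (C.2) mode by mode gives

$$\Lambda_\perp=\beta^2\int\frac{d\mathbf q}{(2\pi)^2}\,\frac{D_0\,v_{\mathbf q}^2\,C_{\mathbf q}^2}{D_0C_{\mathbf q}+D},$$

which is (19).

For $\psi=\int f(y;\mathbf r)\,\phi(\mathbf r)\,d\mathbf r$ in problem (9), the horizontal wave numbers $k$ decouple. At fixed $k$, we introduce a scalar product and a nonnegative operator $B_k$ by

$$(f,f)_k=\int\frac{dq}{2\pi}\,C_{\mathbf q}|f_{\mathbf q}|^2,\qquad(f,B_kf)_k=D\int\frac{dq}{2\pi}\,q^2|f_{\mathbf q}|^2+aDk^2\,\Big|\int\frac{dq}{2\pi}f_{\mathbf q}\Big|^2 .$$

Then

$$\|\nabla_0\psi\|_0^2=\int\frac{dk}{2\pi}\Big\{aD_0k^2\big(f(0),f(0)\big)_k+\int dy\,\big[D_0(\partial_yf,\partial_yf)_k+(f,B_kf)_k\big]\Big\}.$$

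The source $(b,\nabla_0\psi)_0$ involves only $f(0)$. At fixed $f(0)$, the integral over $y$ is minimized by $f(y)=e^{-|y|\sqrt{B_k/D_0}}f(0)$. Its minimum is $2\big(f(0),\sqrt{D_0B_k}\,f(0)\big)_k$. Maximizing over $f(0)$,

$$\Lambda_\parallel=\beta^2\int\frac{dk}{2\pi}\Big(v,\;\frac{aD_0k^2}{aD_0k^2+2\sqrt{D_0B_k}}\;v\Big)_k .\tag{C.3}$$

The operator $B_k$ dominates its value at $a=0$, which has no zero mode. Also, $B_k/a^2\to0$ as a form when $a\to\infty$. Dominated convergence then gives $\Lambda_\parallel\to0$ as $a\to0$, and $\Lambda_\parallel\to S$ as $a\to\infty$.

To reach (20), we use the elementary identity

$$\frac1{aD_0k^2+2\sqrt{D_0B}}=\int\frac{dp}{2\pi}\,\frac{4p^2}{4p^2+a^2k^4}\;\frac1{D_0p^2+B}.$$

The form of $B_k$ is diagonal in $q$ up to a term of rank one. The Sherman–Morrison formula therefore gives $(v,(s+B_k)^{-1}v)_k=T\,\Phi(k,s)$. Inserting both identities into (C.3) yields (20).

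For the confined tracer there is no variable $y$. The operator to be inverted is then $D_0k^2+B_k$, which yields (23).

### C.3. Weakly interacting particles

We now take $\mathcal L$, $\Pi$, $b$ and $S$ to be those of the linearized bath with $u=0$ and $hv=\sqrt z\,U_0$, setting $h=1$. The norm $\|\cdot\|_0$ on $\mathcal L$ is then a plain $L^2$ norm of kernels.

By (2), the $n$-point correlation functions of the particle bath converge boundedly to $z^n$ as $\lambda\to0$. Moreover, $w=1-\lambda\beta\int U_0(\omega-z)+O(\lambda^2)$ in every $L^p(P)$.

*Upper bound.* Given a linear test function $\psi$, let $\hat\psi$ be obtained by replacing $\phi$ with $(\omega-z)/\sqrt z$. Then

$$\|e+\lambda\nabla\hat\psi\|^2=N-\lambda^2\big[2(b,\nabla\psi)_0-\|\nabla\psi\|_0^2\big]+o(\lambda^2).$$

Optimizing over $\psi$ with (C.2) gives the upper bound in (24).

*Lower bound.* We lift $\Xi=(1-\Pi)b$ to a field $\hat\Xi$ of the particle system. Let $W_j=W(\mathbf r_j,\omega-\delta_{\mathbf r_j})$, computed with the potential $\lambda U$. A bath component $c(\mathbf r)$ is lifted to $z^{-1/2}c(\mathbf r_j)\,e^{\beta W_j}$. A tracer component $\int f\phi$ is lifted to

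$$Z=z^{-1/2}\Big[\sum_jf(\mathbf r_j)\,e^{\beta W_j}-z\int f\Big].$$

By (2),

$$\mathbb E[ZG]=\sqrt z\int d\mathbf r\;f(\mathbf r)\,\mathbb E\big[G(\omega+\delta_{\mathbf r})-G(\omega)\big].\tag{C.4}$$

Let $\psi_1$ be the linear test function with kernel $\sqrt z\,\mathbb E[\psi(\omega+\delta_{\mathbf r})-\psi(\omega)]$. Equations (2) and (C.4), together with translation invariance, give $(\hat\Xi,\nabla\psi)_0=(\Xi,\nabla\psi_1)_0=0$. Since also $\mathbb EZ=0$, the field $j=e-\lambda\hat\Xi$ can be used in (C.1).

Its norm follows from (C.4) with $G=1/w_y$ and with $G=Z/w_y$. Set $\mathsf m=e^{\lambda\beta U}-1$ and $\mathsf m_0(\mathbf r)=e^{\lambda\beta U_0(r_1,r_2-y)}-1$. Then

$$\mathbb E[Z/w_y]=\sqrt z\;\mathbb E[w^{-1}]\int f\,\mathsf m_0,$$

$$\mathbb E[Z^2/w_y]=\int f^2(1+\mathsf m_0)\,\mathbb E\big[e^{\beta W}/w_y\big]+z\,\mathbb E[w^{-1}]\Big\{\Big(\int f\mathsf m_0\Big)^2+\int\tilde f\,(\mathsf m*\tilde f)\Big\},$$

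where $\tilde f=(1+\mathsf m_0)f$. By Young's inequality, the second expression equals $[1+O(\lambda)]\int f^2$, uniformly in $y$. This estimate also extends the definition of $Z$ to all $f\in L^2$. By (2), each bath component contributes a term like the first one on the right-hand side, with $c$ in place of $f$.

Using $\mathbb E[w^{-1}]=1+\lambda^2S+o(\lambda^2)$, we find

$$\|j\|_*^2=N+\lambda^2\big[\|b\|_0^2-2(b,\Xi)_0+\|\Xi\|_0^2\big]+o(\lambda^2)=N+\lambda^2\|\Pi b\|_0^2+o(\lambda^2).$$

Equation (C.1) then gives the lower bound in (24).
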